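\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.25in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{inte}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Conformal maps and critical points of real modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonk showed that for $f=E_4$ and $f=E_6$ the polymorphic function
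$s_f=\tau+kf/f'$ maps a modular triangle conformally onto a circular arc
triangle. We describe $s_f$ for every real modular form $f$ of any positive
weight $k$, on any polygon bounded by lines of symmetry. It is a conformal map
followed by a rational function whose degree is the number of distinct zeros
of $f$ in the polygon, and these zeros determine how often each value is
attained. Up to powers and constant factors, exactly seven modular forms of
level one give a conformal map onto a circular arc triangle. For the Eisenstein
series of all weights $k\ge4$ we obtain a uniform estimate for the position of
their critical points.
\end{abstract}

\maketitle

\section{Introduction}

The critical points of a modular form $f$ of weight $k$ are not invariant under
the modular group. Following Saber and Sebbar \cite{SS12}, one can study them
in all fundamental domains at once by means of the polymorphic function
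\begin{equation}\label{eq:sf}
s_f(\tau)\coloneq \tau+k\frac{f(\tau)}{f'(\tau)}.
\end{equation}
Its poles are the critical points of $f$ that are not zeros of $f$. We call
these critical points \emph{non-trivial}. Bonk \cite{Bo25} identified $s_{E_4}$,
$s_{E_6}$, and a two-valued analog for $E_2$ as conformal maps between circular
arc triangles. He asked for a systematic theory of the functions $s_f$
\cite[Section~11]{Bo25}. In this paper we give such a theory for all real
forms. Reality cannot be dropped: without it, $s_f$ does not send even one side
of a modular triangle into a circle.

Let $\HH$ be the upper half-plane, $\wC$ the Riemann sphere, and
$\Ga=\PSL_2(\Z)$. For a set $X\sub\wC$ we write $\inte(X)$ for its interior,
$\overline X$ for its complex conjugate, and $\one_X$ for its indicator
function. For an arc, $\inte$ denotes the arc without its endpoints. Lines count
as circles. The extended modular group $\overline\Ga$ is generated by the
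reflections in the sides of
\[
T_0\coloneq\{\tau\in\HH: 0\le\re(\tau)\le 1/2,\ |\tau|\ge1\}\cup\{\infty\}.
\]
These sides are $A$ from $\infty$ to $i$, $B$ from $i$ to
$\rho\coloneq e^{\pi i/3}$, and $C$ from $\rho$ to $\infty$. We denote by $V_0$
the hyperbolic triangle with vertices $0,1,\infty$ and by $\mathcal V$ the set
of its images under $\overline\Ga$.

A \emph{polygon} $P$ will be a convex hyperbolic polygon in $\HH$ of positive
finite area, together with its boundary in $\wC$. It has finitely many sides
and all its angles are less than $\pi$. Its vertices in $\R\cup\{\infty\}$ are
called \emph{ideal}. Each (closed) side $e$ lies on a circle $S_e$, and we let
$H_e$ be the closed disk in $\wC$ that is bounded by $S_e$ and contains $P$.
We set
\[
G\coloneq\bigcup_e S_e,\qquad K_z\coloneq\bigcap_{e\ni z}H_e\quad\text{for }z\in P.
\]
Thus $K_z$ is the whole sphere if $z\in\inte(P)$, a disk if $z$ is an interior
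point of a side, a lune if $z$ is a vertex in $\HH$, and a M\"obius image of a
strip if $z$ is an ideal vertex.

Let $k>0$ be a real number and $f\not\equiv0$ a holomorphic function on $\HH$.
For $\varphi\in\PSL_2(\R)$ put $f|\varphi\coloneq(\varphi')^{k/2}\cdot f\circ\varphi$,
with any branch of the power. We call $f$ a \emph{real form of weight $k$ on
$P$} if
\begin{itemize}
\item $\im(\tau)^{k/2}|f(\tau)|$ is invariant under the reflection in each side
of $P$, and
\item for each ideal vertex $v=\varphi(\infty)$, the function $f|\varphi$ stays
bounded as $\tau\to\infty$ in $\varphi^{-1}(P)$.
\end{itemize}
If $f|\varphi$ tends to $0$ here, then $v$ counts as a zero of $f$. A modular
form for $\Ga$ with real Fourier coefficients is a real form on every polygon
that is a union of images of $T_0$ under $\overline\Ga$. Further examples are
the forms with real coefficients for the Hecke groups and for $\Ga(2)$,
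including theta series of half-integral weight.

\begin{thm}\label{thm:main}
Let $f$ be a real form on a polygon $P$, let $Z$ be the set of zeros of $f$ in
$P$, and let $d\coloneq\#Z$, with multiplicities ignored.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For each $w\in\wC\setminus G$ the number of solutions of $s_f(\tau)=w$ in
$P$, counted with multiplicities, is
\begin{equation}\label{eq:val}
N(w)=\#\{z\in Z: w\in K_z\}-\one_{\overline P}(w).
\end{equation}
\item There are a rational function $R$ of degree $d$ and a conformal map $\psi$
of $\inte(P)$ onto a region in $\wC$ such that
\[
s_f=R\circ\psi .
\]
The complement of this region consists of finitely many arcs in $R^{-1}(G)$ and
of pairwise disjoint regions on which $R$ is injective. One of the latter is
mapped onto $\inte(\overline P)$, and for each $z\in Z\cap\partial P$ one is
mapped onto each component of $\wC\setminus K_z$.
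\end{enumerate}
\end{thm}

The degree is optimal, because $N(w)=d$ for $w\in\inte(P)$. In particular, $s_f$
is injective on $\inte(P)$ if and only if $f$ has only one zero $z$ in $P$. In
this case $R$ is a M\"obius transformation, and $s_f$ maps $\inte(P)$
conformally onto the interior of $K_z\setminus\overline P$, possibly with
finitely many slits removed. Bonk's maps $s_{E_4}$ and $s_{E_6}$ are the cases
$P=T_0$ with $z=\rho$ and $z=i$. His map for $E_2$ is also a special case of
what we prove (see Section~\ref{sec:rem}).

The choice $w=\infty$ gives a simple rule for counting critical points.

\begin{cor}\label{cor:crit}
Let $f$ be a real form on a polygon $P$ without vertical sides. Then the
non-trivial critical points of $f$ in $P$ lie in $\inte(P)$. Their number,
counted with multiplicities, equals the number of distinct zeros $z\in P$ of
$f$ such that $z+i\varepsilon\in P$ for all small $\varepsilon>0$.
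\end{cor}

Vertical sides are treated in Proposition~\ref{prop:vert}. For example, a modular
form for $\Ga$ with real coefficients has the same number of non-trivial
critical points in all $V\in\mathcal V$ with $\infty\notin V$. It is the number
of its distinct zeros in $V_0$ that do not lie on the side joining $0$ and
$\infty$.

Next we determine all forms that behave exactly like $E_4$ and $E_6$. As in
\cite{Bo25}, a \emph{circular arc triangle} is a closed Jordan region in $\wC$
bounded by three circular arcs. A \emph{conformal map} between two such
triangles is a homeomorphism that preserves vertices and is biholomorphic in
the interior. Let $\Delta=(E_4^3-E_6^2)/1728$.

\begin{thm}\label{thm:seven}
Let $f\not\equiv0$ be a modular form of positive weight for $\Ga$, with
arbitrary complex Fourier coefficients.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item If $s_f$ sends a side of $T_0$ into a circle, then $f$ is a constant
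multiple of a form with real coefficients.
\item The function $s_f$ is a conformal map of $T_0$ onto a circular arc triangle
if and only if $f$ is a constant multiple of a power of one of the seven forms
below. The triangle is the closure of $K_z\setminus\overline{T_0}$, where $z$ is
the unique zero of $f$ in $T_0$.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{form}&\text{zero}&\text{angles at }s_f(\infty),\,s_f(i),\,s_f(\rho)\\ \hline
\Delta& z=\infty&0,\ \pi/2,\ 2\pi/3\\
E_4& z=\rho&\pi,\ \pi/2,\ \pi/3\\
E_6& z=i&\pi,\ \pi/2,\ 2\pi/3\\
7E_4^3-8E_6^2& z\in\inte(A)&\pi,\ \pi/2,\ 5\pi/3\\
7E_4^3+5E_6^2& z\in\inte(B)&2\pi,\ \pi/2,\ 2\pi/3\\
6E_4^3-5E_6^2& z\in\inte(C)&\pi,\ 3\pi/2,\ 2\pi/3\\
21E_4^6-35E_4^3E_6^2+20E_6^4& z\in\inte(T_0)&2\pi,\ 3\pi/2,\ 5\pi/3
\end{array}
\]
\end{thm}

So there is one form for each vertex of $T_0$, one for each side, and one for
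the interior. The first three maps are those of \cite{BZeta} and \cite{Bo25}.
The fifth form is $12(E_4^3-720\Delta)$, a multiple of the theta series of the
Leech lattice.

Finally, let $k\ge4$ be even and $s_k\coloneq s_{E_k}$. Here a logarithm turns
$s_k$ into a conformal map. We define
\[
M\coloneq\Bigl\lfloor\frac{k-4}{6}\Bigr\rfloor,\qquad
\alpha_j\coloneq\frac{(k+1)\pi}{2}-j\pi,\qquad
\vartheta_j(x)\coloneq\alpha_j+\sin(\alpha_j)\arcsin\bigl(\tfrac12e^{-x}\bigr)
\]
for $j\in\Z$ and $x\ge0$. The curves $x\mapsto x+i\vartheta_j(x)$ are the
preimages under $\zeta\mapsto-e^{\zeta}$ of the two rays
$\{\re(w)=1/2,\ |w|\ge1\}$.

\begin{thm}\label{thm:comb}
For each even $k\ge4$ there are numbers $x_1,\dots,x_M>0$ and a branch $L$ of
$\log(-s_k)$ that maps $\inte(T_0)$ conformally onto the comb domain
\[
\Omega\coloneq\{x+iy: x>0,\ \vartheta_{M+1}(x)<y<\alpha_0\}\setminus
\bigcup_{j=1}^M\{x+i\vartheta_j(x):x\ge x_j\}.
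\]
Moreover,
\begin{equation}\label{eq:angle}
|\im L(\tau)-(k+1)\arg\tau|\le 7\pi/6\quad\text{for all }\tau\in\inte(T_0).
\end{equation}
\end{thm}

\begin{cor}\label{cor:Ek}
Let $k\ge4$ be even.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item A triangle $V\in\mathcal V$ contains exactly $\lceil k/4\rceil$ critical
points of $E_k$ if $\infty\notin V$, and $\lceil k/4\rceil-1$ if $\infty\in V$.
They lie in $\inte(V)$.
\item Let $\varphi\in\overline\Ga$ and suppose that
$\lambda\coloneq\varphi^{-1}(\infty)$ satisfies $1<|\lambda|<\infty$. Then the
non-trivial critical points of $E_k$ in $\varphi(T_0)$ can be listed as
$\varphi(\tau_m)$, where $m$ runs through the integers with
$k/2-M\le m\le k/2$ and $(-1)^m\lambda<0$, in such a way that
\[
\Bigl|\arg\tau_m-\frac{m\pi}{k+1}\Bigr|\le\frac{7\pi}{6(k+1)}.
\]
\end{enumerate}
\end{cor}

Several counting results of this kind were known. The triangles $V\in\mathcal V$
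were treated by Chen and Lin for $E_2$ and $E_4$ \cite{CL19,CL24}, by Chen for
$E_6$ \cite{Ch25}, and by Bonk for all three. Steinmetz \cite{St26} discusses
Bonk's maps from a geometric point of view.

Gun and Oesterl\'e \cite{GO22} counted the critical points of every $E_k$,
$k\ge4$, in all translates of the standard fundamental domain. They also studied
$s_k$ and its real locus. The counts in Corollary~\ref{cor:Ek} can be derived
from their work. The first assertion of Theorem~\ref{thm:comb} is close to their
analysis and rests on their results. They locate the critical points in $T_0$ in
explicit intervals, and the estimate \eqref{eq:angle} carries this information
over to the other tiles, uniformly in $k$ and $\varphi$.

The closest precedent for \eqref{eq:val} is the formula of van Ittersum and
Ringeling \cite[Theorem~1.1]{IR22} for the critical points of a real form for
$\Ga$ in translates of the standard fundamental domain. It corresponds to taking
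that domain for $P$ and a cusp for $w$. Formula \eqref{eq:val} allows all
polygons and complex values $w$, and this is what leads to the mapping
properties of $s_f$. We have not found Theorem~\ref{thm:main}~(ii) or the
classification in Theorem~\ref{thm:seven} in the literature.

In Section~\ref{sec:equi} we isolate the three properties of $s_f$ that are
needed. Section~\ref{sec:aux} contains two topological lemmas, which we use in
Section~\ref{sec:map} to prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:crit}. Theorem~\ref{thm:seven} is proved in
Section~\ref{sec:tri}, and the results on Eisenstein series in
Section~\ref{sec:Ek}. In Section~\ref{sec:rem} we comment on $E_2$, on
meromorphic forms, and on what remains open.

\section{Equivariance properties}\label{sec:equi}

Every M\"obius transformation $\varphi$ satisfies
\begin{equation}\label{eq:mob}
\frac{\varphi'(\tau)}{\varphi(u)-\varphi(\tau)}
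=\frac1{u-\tau}-\frac{\varphi''(\tau)}{2\varphi'(\tau)}.
\end{equation}
Since $1/(s_f-\tau)=f'/(kf)$, logarithmic differentiation of $f|\varphi$ gives
\begin{equation}\label{eq:equi}
s_{f|\varphi}=\varphi^{-1}\circ s_f\circ\varphi\qquad\text{for }\varphi\in\PSL_2(\R).
\end{equation}
In particular, $s_f$ commutes with $\Ga$ if $f$ is a modular form for $\Ga$. If
$f$ has real coefficients, then $s_f$ also commutes with
$\tau\mapsto-\overline\tau$, and hence with $\overline\Ga$. These facts are well
known (see \cite{SS12,Bo25}).

We call a continuous map $s\colon P\to\wC$ on a polygon \emph{admissible} if it
has the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item The map $s$ is meromorphic near every point of $P$ that is not a vertex,
and locally injective near all but finitely many of these points. For each side
$e$ we have $s(e)\sub S_e$.
\item The map $s$ has finitely many fixed points in $P\cap\HH$. Near each such
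point $z$ it is holomorphic, and $s'(z)\in(1,\infty)$.
\item If an ideal vertex is moved to $\infty$ by conjugating $s$ with an element
of $\PSL_2(\R)$, then as $\tau\to\infty$ in the polygon either
\[
\text{(c1)}\quad s(\tau)-\tau\to-ic\ \text{ with }c>0,\qquad\text{or}\qquad
\text{(c2)}\quad |s(\tau)-\tau|/\im(\tau)\to\infty .
\]
\end{enumerate}
We denote by $Z(s)$ the set consisting of the fixed points in $P\cap\HH$ and the
ideal vertices of type (c1). The two circles through a vertex $v$ meet only in
$v$ and $\overline v$. Therefore
\begin{equation}\label{eq:vertex}
s(v)=v\ \text{ if }v\in Z(s),\qquad s(v)=\overline v\ \text{ if }v\notin Z(s).
\end{equation}

\begin{prop}\label{prop:adm}
If $f$ is a real form on $P$, then $s_f$ extends to an admissible map on $P$,
and $Z(s_f)$ is the set of zeros of $f$ in $P$.
\end{prop}

\begin{proof}
By \eqref{eq:equi} we are free to move $P$ by $\PSL_2(\R)$. If $S_e$ is the
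imaginary axis, then $|f(-\overline\tau)|=|f(\tau)|$. So
$\re(f'/f)=\partial_x\log|f|$ vanishes on $e\cap\HH$ away from the zeros of $f$,
and $s_f(e\cap\HH)\sub S_e$. No point lies on all the circles $S_e$. Hence $s_f$
is not constant, and no $f|\varphi$ is constant.

The fixed points of $s_f$ in $\HH$ are the zeros of $f$. At a zero of order $m$
we have $s_f'=1+k/m>1$.

Now let $\infty$ be a vertex, with its two sides at Euclidean distance $\ell$.
Composing the two reflections, we obtain $f(\tau+2\ell)=e^{i\kappa}f(\tau)$ with
some $\kappa\in[0,2\pi)$. Since $f$ is bounded for large $\im(\tau)$, it has an
expansion
\[
f(\tau)=\sum_{n\ge0}a_ne^{i(\kappa+2\pi n)\tau/(2\ell)}.
\]
Let $ae^{i\mu\tau}$, $\mu>0$, be its first non-constant term with $a\ne0$. If
there is no constant term, then $s_f-\tau\to-ik/\mu$ and $s_f'\to1$. Otherwise
\begin{equation}\label{eq:cusp}
s_f(\tau)\sim\frac{ka_0}{i\mu a}e^{-i\mu\tau},\qquad
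s_f'(\tau)\sim-\frac{ka_0}{a}e^{-i\mu\tau}.
\end{equation}
This proves (c) and shows that $s_f$ extends continuously to the vertex. It also
shows that near the vertex $s_f$ is locally injective and has no fixed points in
$\HH$. The finiteness statements in (a) and (b) follow by compactness.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Boundaries are oriented so that the region lies on the left, and $\dot\tau$
denotes the unit tangent vector. The first lemma is a form of the Argument
Principle of the type used by Morse \cite{Mo47}.

\begin{lem}\label{lem:morse}
Let $X\sub\C$ be a closed Jordan region bounded by finitely many smooth arcs that
meet at interior angles in $(0,\pi)$. Let $h\colon X\to\wC$ be continuous,
meromorphic in $\inte(X)$, and finite on $\partial X$. Suppose that
$\im(h\dot\tau)$ vanishes nowhere on each of the closed arcs, and that its sign
changes at exactly $2\nu$ corners. Then the number of zeros of $h$ in $X$ minus
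the number of poles is $\nu-1$.
\end{lem}

\begin{proof}
At each corner we let $\dot\tau$ turn counterclockwise through the exterior
angle, which lies in $(0,\pi)$. Then $\dot\tau$ describes a closed curve with
winding number $1$ around $0$. The closed curve $h\dot\tau$ can meet the real
axis only during these turns. It does so once if the sign changes at the corner,
and not at all otherwise. All crossings are counterclockwise, so $h\dot\tau$ has
winding number $\nu$. Hence $h$ has winding number $\nu-1$.
\end{proof}

For the second lemma let $G\sub\wC$ be a connected union of finitely many
circles. We regard $G$ as a graph by choosing a finite vertex set that contains
all intersection points and at least two points of each circle. A \emph{piece}
is a closed Jordan region $X$ with a continuous finite-to-one map
$F\colon X\to\wC$ such that
\begin{itemize}
\item near all but finitely many points of $X$, the map $F$ is the restriction of
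an injective meromorphic function, and
\item $\partial X$ is divided into finitely many arcs, each of which is mapped
homeomorphically onto an edge of $G$.
\end{itemize}
Then $F|\partial X$ is a closed edge path, the \emph{boundary path} of the piece.
The combinatorial part of the next proof is the classical argument behind van
Kampen's lemma (compare \cite[Chapter~V]{LS77}).

\begin{lem}\label{lem:glue}
Let $(X_j,F_j)$, $0\le j\le m$, be pieces with boundary paths $\gamma_j$. Suppose
that for suitable edge paths $\eta_j$ starting at a common vertex the product of
the loops $\eta_j\gamma_j\eta_j^{-1}$, in some order, is null-homotopic in $G$.
Suppose also that $F_1(X_1)\cup\dots\cup F_m(X_m)\ne\wC$.

Then there are a rational function $R$ and continuous maps
$\psi_j\colon X_j\to\wC$ with $F_j=R\circ\psi_j$. Each $\psi_j$ is conformal on
$\inte(X_j)$, and $\wC$ is the disjoint union of the regions
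$\psi_j(\inte(X_j))$ and the set $\bigcup_j\psi_j(\partial X_j)$.
\end{lem}

\begin{proof}
We label each boundary arc by the directed edge onto which it is mapped. We
place disjoint, positively oriented copies of the $X_j$ in an auxiliary sphere
and join them to a base point by stems that meet only at this point. The stem of
$X_j$ is subdivided and labelled according to $\eta_j$. With a suitable cyclic
order of the stems, the complement of this configuration is a disk along whose
boundary one reads the given product.

This word can be reduced to the empty word by cancelling adjacent inverse
letters. The cancellations match its letters in inverse pairs without crossings.
So we can join the midpoints of matched letters by disjoint arcs in the disk. The
two sides of an edge of a stem carry inverse letters, and we continue the arcs
across the stems. After discarding closed curves we are left with disjoint arcs
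that match the boundary arcs of the $X_j$ in pairs with inverse labels.

We glue each matched pair so that the maps $F_j$ agree. This gives a closed
oriented surface $\Sigma$ and a continuous finite-to-one map
$F\colon\Sigma\to\wC$. If small disks around the vertices of $\Sigma$ are
removed, the rest is homeomorphic to the union of the $X_j$ and of thin bands
along the matching arcs. This union lies in the auxiliary sphere. Hence each
component of $\Sigma$ is a sphere.

Near all but finitely many points of a glued arc, the two adjacent parts of
$\Sigma$ are mapped injectively to opposite sides of an edge of $G$. So $F$ is an
orientation-preserving local homeomorphism outside a finite set. As $\Sigma$ is
compact and the fibers are finite, $F$ is a finite covering over the complement
of a finite set. We pull back the complex structure of $\wC$. It extends over the
missing points, because a connected finite covering of a punctured disk is a
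punctured disk. Then $F$ is holomorphic, and so are the inclusions
$\inte(X_j)\to\Sigma$.

Each component of $\Sigma$ is mapped onto $\wC$. By our last assumption it must
therefore contain $X_0$, and so $\Sigma$ is connected. We choose a biholomorphism
$\Psi\colon\Sigma\to\wC$, set $R\coloneq F\circ\Psi^{-1}$, and let $\psi_j$ be
the map induced by $\Psi$ on $X_j$.
\end{proof}

\section{Mapping behavior of $s_f$}\label{sec:map}

In this section $s$ is an arbitrary admissible map on $P$, and $Z\coloneq Z(s)$.
We prove both parts of Theorem~\ref{thm:main} in this generality. Note that
$s(\partial P)\sub G$.

\begin{prop}\label{prop:val}
Formula \eqref{eq:val} holds for $s$.
\end{prop}

\begin{proof}
Let $w\in\wC\setminus G$. After a conjugation we may assume that $w\ne\infty$.
We consider
\[
h(\tau)\coloneq\frac1{s(\tau)-\tau}+\frac1{\tau-w}
=\frac{s(\tau)-w}{(s(\tau)-\tau)(\tau-w)}.
\]
By \eqref{eq:mob} the differential $h\,d\tau$ is invariant if a M\"obius
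transformation is applied to $\tau$, $s$, and $w$ simultaneously. So the sign of
$\im(h\dot\tau)$ on an oriented arc can be computed in any such coordinate. We
call the arc \emph{positive} or \emph{negative} accordingly.

We remove from $P$ a small disk around each point of $Z\cap\partial P\cap\HH$ and
a small horodisk at each ideal vertex. Let $X$ be the remaining closed region.
Its boundary consists of parts of sides and of new arcs, which we call
\emph{cuts}. All its angles lie in $(0,\pi)$. If the removed parts are small
enough, they contain neither $w$, nor a preimage of $w$, nor a point of
$Z\cap\inte(P)$. The fixed points of $s$ are simple by (b). So the number of
zeros of $h$ in $X$ minus the number of poles is
\begin{equation}\label{eq:div}
N(w)-\#(Z\cap\inte(P))-\one_P(w).
\end{equation}

We now determine the signs. Let $\tau\in\partial X$ lie on the side $e$. The
M\"obius transformation $m(u)\coloneq\dot\tau/(\tau-u)$ sends $S_e$ to a
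horizontal line and $H_e$ to the half-plane above it. We have
$h(\tau)\dot\tau=m(w)-m(s(\tau))$ and $s(\tau)\in S_e\setminus\{\tau\}$. Hence the
parts of $e$ are positive if $w\in H_e$ and negative if $w\notin H_e$.

Near $z\in Z\cap\partial P\cap\HH$ we have $h(\tau)=a/(\tau-z)+O(1)$ with
$a=1/(s'(z)-1)>0$. The cut runs clockwise around $z$, so it is negative.

For an ideal vertex we use a coordinate in which it lies at $\infty$. Then $w$ is
still finite, the cut is a horizontal segment at a large height $y$, and
$\dot\tau=-1$ on it. In case (c1) we have $h\to i/c$, and the cut is negative. In
case (c2) we have $h=(1+o(1))/(iy)$, and the cut is positive. In summary, a cut
is negative precisely if it belongs to a point of $Z$.

Let $E$ be the union of the sides $e$ with $w\notin H_e$. It is empty if
$w\in P\cup\overline P=\bigcap_eH_e$. Otherwise it is an arc different from
$\partial P$. To see this, we may replace $w$ by $\overline w$ and assume that
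$\im(w)\ge0$. In the Klein model $P$ is then a convex Euclidean polygon, and $E$
is the part of its boundary visible from the exterior point $w$. Two sides in $E$
cannot meet at an ideal vertex, since the complements of their disks $H_e$ are
disjoint.

It follows that the sides in $E$, together with the cuts at the points of
$Z\cap E$, give one component of the negative part of $\partial X$ if
$E\ne\emptyset$. The other components are the cuts at the points
$z\in Z\cap\partial P$ with $z\notin E$, that is, with $w\in K_z$. There is at
least one positive arc. So in Lemma~\ref{lem:morse} we have
\[
\nu=\#\{z\in Z\cap\partial P:w\in K_z\}+1-\one_P(w)-\one_{\overline P}(w).
\]
Equating $\nu-1$ with \eqref{eq:div}, we obtain \eqref{eq:val}.
\end{proof}

Next we describe $s|\partial P$ up to homotopy. We orient $S_e$ as the boundary of
$H_e$, which agrees with the orientation of $e\sub\partial P$. For $z\in e$ let
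$\lambda_e^+(z)$ be the path that runs along $S_e$ in the positive direction from
$z$ to $\overline z$. Let $\lambda_e^-(z)$ be the path that runs in the positive
direction from $\overline z$ to $z$. If $z$ is an ideal vertex, each of these
paths is one full turn.

\begin{lem}\label{lem:path}
Divide $\partial P$ at the vertices and at the points of $Z$. Let $\gamma\sub e$
be one of the resulting arcs, running from $a$ to $b$. Then $s\circ\gamma$ is
homotopic in $S_e$, with fixed endpoints, to
\[
\lambda_e^+(a)\cdot\overline\gamma\cdot\lambda_e^-(b),
\]
where the first factor is omitted if $a\notin Z$ and the last if $b\notin Z$.
\end{lem}

\begin{proof}
The endpoints agree by \eqref{eq:vertex}. We identify the oriented circle $S_e$
with $\R/\Z$, and it suffices to compare the signed lengths of the two paths.

For $\tau\in\inte(\gamma)$, neither $s(\tau)$ nor $\overline\tau$ equals $\tau$.
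So in this coordinate $s(\tau)=\tau+\sigma(\tau)$ and
$\overline\tau=\tau+\kappa(\tau)$ with continuous functions
$\sigma,\kappa\colon\inte(\gamma)\to(0,1)$. They extend continuously to $\gamma$
with values in $[0,1]$. The signed length of $s\circ\gamma$ exceeds that of
$\overline\gamma$ by
\[
(\kappa(a)-\sigma(a))+(\sigma(b)-\kappa(b)).
\]
The length of $\lambda_e^+(a)$ is $\kappa(a)$ and that of $\lambda_e^-(b)$ is
$1-\kappa(b)$. This includes ideal endpoints, where $\kappa(a)=1$ and
$\kappa(b)=0$.

By (b) and (c1), the points of $Z$ repel nearby points of $e$. Hence
$\sigma(a)=0$ if $a\in Z$, and $\sigma(b)=1$ if $b\in Z$. At an endpoint in
$\HH\setminus Z$ we have $\sigma=\kappa$ by \eqref{eq:vertex}. Near an ideal
endpoint of type (c2), the point $s(\tau)$ lies on the short arc of $S_e$ between
$\tau$ and $\overline\tau$, and again $\sigma=\kappa$ at the endpoint. The claim
follows.
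\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:adm} the map $s=s_f$ is admissible, and (i) is
Proposition~\ref{prop:val}. We prove (ii) for every admissible $s$.

First, $(P,s)$ is a piece. Since $s$ is open on $\inte(P)$ and $N\le d$ off $G$,
no point has more than $d$ preimages in $\inte(P)$. By (a), the boundary splits
into finitely many arcs, each of which is mapped monotonically into a circle
$S_e$. So $s$ is finite-to-one on $\partial P$ as well. As vertices of $G$ we take
the intersection points of the circles, the images of the endpoints of these
arcs, and the points $z,\overline z$ for $z\in Z\cap\partial P$. We then divide
$\partial P$ at all preimages of vertices.

The other pieces carry the identity map. They are $\overline P$ and, for each
$z\in Z\cap\partial P$, the closures of the components of $\wC\setminus K_z$.
There are two such components if $z$ is ideal, and one otherwise. None of these
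pieces meets $\inte(P)$.

By Lemma~\ref{lem:path} the loop $s|\partial P$ is homotopic in $G$ to the loop
obtained as follows. We start with the complex conjugate of the oriented curve
$\partial P$. For each $z\in Z\cap\partial P$ we insert the loop
$\lambda_e^-(z)\lambda_{e'}^+(z)$ at $\overline z$, where $e$ is the side on
which $\partial P$ arrives at $z$ and $e'$ the side on which it leaves. The loop
we start with is inverse to the boundary path of $\overline P$. The inserted loop
is the oriented boundary of $K_z$ if $z\in\HH$, and it is
$\partial H_e\cdot\partial H_{e'}$ if $z$ is ideal. In both cases it is inverse to
the product of the boundary paths of the pieces belonging to $z$.

Therefore a product of conjugates of the boundary paths of all pieces, each used
once, is null-homotopic. Lemma~\ref{lem:glue} gives $R$ and $\psi=\psi_0$, as well
as the description of the complement of $\psi(\inte(P))$. A point $w\in\inte(P)$
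has all its $R$-preimages in $\psi(\inte(P))$. Hence $\deg R=N(w)=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
We have $\infty\notin G$ and $\infty\notin\overline P$, so \eqref{eq:val} applies
to $w=\infty$. The order of a pole of $s_f$ is the order of the corresponding zero
of $f'$. For $z\in e$ we have $\infty\in H_e$ if and only if $H_e$ is the exterior
of the Euclidean circle $S_e$. This holds if and only if $z+i\varepsilon\in H_e$
for small $\varepsilon>0$. Thus $\infty\in K_z$ if and only if
$z+i\varepsilon\in P$ for small $\varepsilon>0$.
\end{proof}

If $P$ has vertical sides, boundary points must be counted with weights. Let
$\theta_X(u)$ be the area density of a set $X\sub\wC$ at $u$. For the sets below
it is the angle of $X$ at $u$ divided by $2\pi$.

\begin{prop}\label{prop:vert}
Let $f$ be a real form on an arbitrary polygon $P$. Then
\[
\sum_{\tau}\theta_P(\tau)\ord_\tau f'=\sum_{z\in Z}\theta_{K_z}(\infty)-\epsilon ,
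\]
where $\tau$ runs through the non-trivial critical points in $P\cap\HH$. Here
$\epsilon=\mu\ell/(2\pi)$, with $\mu$ and $\ell$ as in the proof of
Proposition~\ref{prop:adm}, if $\infty$ is a vertex of $P$ and not a zero of $f$.
Otherwise $\epsilon=0$.
\end{prop}

\begin{proof}
We average \eqref{eq:val} over the disk $|1/w|<r$ with respect to area in the
coordinate $1/w$, and let $r\to0$. The right side tends to
$\sum_z\theta_{K_z}(\infty)$, since $\theta_{\overline P}(\infty)=0$. On the left,
a pole $\tau$ of $s_f$ of order $m$ multiplies angles by $m$ and contributes
$m\theta_P(\tau)$. If $\infty$ is a vertex, its contribution is the limit of
$(\pi r^2)^{-1}\int|(1/s_f)'|^2$, taken over the part of $P$ near $\infty$ where
$|1/s_f|<r$. This limit is $\mu\ell/(2\pi)$ if \eqref{eq:cusp} holds. It is $0$ in
case (c1), where the integral is $O(r^3)$.
\end{proof}

\section{Conformal maps onto circular arc triangles}\label{sec:tri}

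In this section $P=T_0$. For $z\in T_0$ let $X_z$ be the closure of
$K_z\setminus\overline{T_0}$. It depends only on the \emph{face} of $T_0$ that
contains $z$, by which we mean a vertex, an open side, or the interior. The seven
sets $K_z$ are the sphere, the three disks
\[
H_A=\{\re(w)\ge0\},\qquad H_B=\{|w|\ge1\},\qquad H_C=\{\re(w)\le1/2\}
\]
(each including $\infty$), and their pairwise intersections. In each case $X_z$ is
a circular arc triangle with the angles listed in Theorem~\ref{thm:seven}.

\begin{lem}\label{lem:noslit}
Let $s$ be admissible on $T_0$ with $Z(s)=\{z\}$. If $s$ is locally injective near
every point of $T_0$ other than the vertices, then $s$ is a conformal map of $T_0$
onto $X_z$, with the correspondence of vertices given by \eqref{eq:vertex}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:path} the restriction of $s$ to each side is homotopic in the
corresponding circle to the following simple arc.
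\begin{itemize}
\item For $A$ it is $\overline A$ if $z\notin A$. Otherwise it is the vertical ray
from $+i\infty$ down to $s(i)$.
\item For $B$ it is $\overline B$ if $z\notin B$. Otherwise it is the clockwise arc
of the unit circle from $s(i)$ to $s(\rho)$.
\item For $C$ it is $\overline C$ if $z\notin C$. Otherwise it is the vertical ray
from $s(\rho)$ up to $+i\infty$.
\end{itemize}
In all seven cases these are the three sides of $X_z$. By local injectivity, $s$
is monotone on each side, and so it maps the side homeomorphically onto this arc.
Thus $s$ maps $\partial T_0$ homeomorphically onto $\partial X_z$. By
\eqref{eq:val} we have $N=\one_{X_z}$ off $G$. Since $s$ is open on $\inte(T_0)$,
it is injective there and has its image in $\inte(X_z)$. By compactness
$s(T_0)=X_z$. Hence $s$ is a continuous bijection of $T_0$ onto $X_z$, and the
claim follows.
\end{proof}

We use the standard facts (see \cite{Za08}) that $D=(2\pi i)^{-1}d/d\tau$ satisfies
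\[
12DE_2=E_2^2-E_4,\qquad 3DE_4=E_2E_4-E_6,\qquad 2DE_6=E_2E_6-E_4^2,
\]
and that $J=E_4^3/(E_4^3-E_6^2)$ maps $T_0$ bijectively onto the closed lower
half-plane including $\infty$. The sides $A$, $B$, $C$ correspond to
$[1,+\infty]$, $[0,1]$, $[-\infty,0]$. We put $t\coloneq1/J$, so that
$Dt=tE_6/E_4$ and $E_6^2=(1-t)E_4^3$.

\begin{lem}\label{lem:sevenforms}
Each of the seven forms $f$ in Theorem~\ref{thm:seven} has exactly one zero in
$T_0$. It is simple and lies in the indicated face. Moreover, $s_f$ is locally
injective near every point of $T_0$ other than the vertices.
\end{lem}

\begin{proof}
For $\Delta$, $E_4$, $E_6$ the statement on zeros is classical. The other four
forms are constant multiples of $E_4^3(1-xt)$ with $x=8$, $5/12$, $-5$, and of
$E_4^6p(t)$ with $p(t)=1-\frac56t+\frac{10}3t^2$. They vanish where $J=x$ and where
$6J^2-5J+20=0$, respectively. The last equation has non-real roots. This proves
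the first assertions.

For each of the seven forms we can write
\[
g\coloneq\frac{f'}{kf}=\frac{\pi i}6\Bigl(E_2-\frac{E_6}{E_4}u(t)\Bigr)
\]
with a rational function $u$. We have $u=0$ for $\Delta$, and
$u=(1-\frac5{12}t)/p(t)$ for the last form. For the remaining forms $u=1/(1-xt)$,
where $x=0$ for $E_4$ and $x=1$ for $E_6$. The differential equations give
\[
12D(E_6/E_4)=2E_2E_6/E_4-(2+4t)E_4,
\]
and hence $g^2-g'=-(\pi^2/36)E_4W(t)$ with
\[
W=1+(1-t)u^2-(2+4t)u+12t(1-t)\frac{du}{dt}.
\]
For $u=0$ we get $W=1$. In the other two cases we get
\[
W=\frac{t\,\bigl(12x-5+x(x-8)t\bigr)}{(1-xt)^2}
\qquad\text{and}\qquad
W=-\frac{11375}{144}\cdot\frac{t^2(1-t)}{p(t)^2}.
\]
For $x\in\{0,1,8,5/12,-5\}$ the first numerator is a non-zero multiple of $t$,
$t^2$, or $t(1-t)$. So in all cases $W$ has no zeros in $\C\setminus\{0,1\}$.

Consequently $g^2-g'\ne0$ at each point of $T_0$ that is neither a vertex nor a
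zero of $f$. At such a point $s_f=\tau+1/g$ is locally injective: either $g\ne0$
and $s_f'=(g^2-g')/g^2\ne0$, or $g$ has a simple zero and $s_f$ a simple pole. At
a zero of $f$ we have $s_f'>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
(i) Let $\varphi\in\overline\Ga$ be the reflection in the given side, and $\chi$
the reflection in a circle containing its image. The meromorphic functions
$\chi\circ s_f\circ\varphi$ and $s_f$ agree on the side, and hence on $\HH$. For
$\gamma\in\Ga$ we have $\varphi\gamma\varphi\in\Ga$, and so
\[
\varphi\gamma\varphi\circ s_f=s_f\circ\varphi\gamma\varphi=\chi\gamma\chi\circ s_f.
\]
As $s_f$ is not constant, the M\"obius transformation $\chi\varphi$ commutes with
all $\gamma\in\Ga$. It therefore fixes the fixed point of every parabolic element
of $\Ga$, and so it is the identity.

Thus $s_f$ commutes with $\varphi$, and hence with all of $\overline\Ga$. In
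particular it sends the imaginary axis into itself. This means that the
logarithmic derivative of $y\mapsto f(iy)$ is real. So a non-zero constant
multiple of $f$ is real on the imaginary axis and has real coefficients.

(ii) The function $s_f$ does not change if $f$ is replaced by a constant multiple
of a power. So the sufficiency follows from Lemmas~\ref{lem:noslit}
and~\ref{lem:sevenforms}.

Conversely, suppose that $s_f$ is a conformal map of $T_0$ onto a circular arc
triangle. By (i) we may assume that $f$ has real coefficients. By
Theorem~\ref{thm:main} it has exactly one zero $z$ in $T_0$. Since $s_f$ is
injective on $T_0$, it is locally injective near each interior point of a side.
Indeed, at a point of local degree at least $2$ it could not be injective on a
closed half-disk. So Lemma~\ref{lem:noslit} applies.

Let $f_0$ be the form in the table whose zero lies in the same face as $z$, and
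let $k_0$ be its weight. Then $s_f$ and $s_{f_0}$ are conformal maps of $T_0$ onto
$X_z$ that agree at the three vertices. Hence $s_f=s_{f_0}$, and so
$f'/f=(k/k_0)f_0'/f_0$. Since $f_0$ has a simple zero, $k/k_0$ is a positive
integer, and $f$ is a constant multiple of $f_0^{k/k_0}$.
\end{proof}

\section{Mapping behavior of $s_k$}\label{sec:Ek}

Let $k\ge4$ be even. We use the following published results.
\begin{enumerate}[label=\normalfont{(E\arabic*)}]
\item All zeros of $E_k$ in $T_0$ lie on $B$. They are simple, except for a double
zero at $\rho$ if $k\equiv2\pmod6$ (Rankin and Swinnerton-Dyer \cite{RS70}).
\item The zeros of $E_k'$ in $T_0\setminus\{\rho,\infty\}$ are $M$ simple zeros
$p_1,\dots,p_M\in\inte(C)$. If they are ordered by decreasing imaginary part, then
\[
j\pi<(k+1)(\pi/2-\arg p_j)<(j+1)\pi
\]
(Gun and Oesterl\'e \cite[Theorems~1--3]{GO22}).
\item All zeros of $E_k'$ in $\HH$ are simple \cite[Theorem~4]{GO22}.
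\end{enumerate}
We set $p_0\coloneq\infty$ and $p_{M+1}\coloneq\rho$, and denote by $C_j$ the open
subarc of $C$ between $p_{j-1}$ and $p_j$.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
By (E1) we have $K_z\sub H_B$ for all zeros $z$ of $E_k$ in $T_0$. So
\eqref{eq:val} shows that $s_k$ omits all $w\notin G$ with $|w|<1$. Hence $|s_k|>1$
on $\inte(T_0)$. By (E2) and \eqref{eq:vertex}, $s_k$ is finite on the simply
connected set $T'\coloneq T_0\setminus\{p_0,\dots,p_M\}$. So $\log(-s_k)$ has a
continuous branch $L$ on $T'$. We have $\re L\to+\infty$ at $p_0,\dots,p_M$, and
thus $L\colon T'\to\C$ is proper.

The coefficient of $e^{2\pi i\tau}$ in $E_k$ has sign $(-1)^{k/2}$. By
\eqref{eq:cusp} we can therefore normalize $L$ so that
\begin{equation}\label{eq:Lcusp}
L(\tau)=-2\pi i\tau+i\alpha_0+c+o(1)\qquad\text{as }\im(\tau)\to+\infty
\end{equation}
with $c\in\R$. This expansion holds uniformly for the continuation of $L$ to any
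vertical half-strip.

We now determine the image of the boundary. On $B$ we have $\re L=0$. On $A$ the
function $s_k$ is purely imaginary and $|s_k(i)|=1$. So $A\setminus\{\infty\}$ is
mapped onto the ray $\{x+i\alpha_0:x\ge0\}$.

On $C_j$ we have $\re(s_k)=1/2$ and $|s_k|\ge1$. In fact $|s_k|>1$ there.
Otherwise the image of a half-disk in $T_0$ would cover a half-disk centered at
$\rho$ or $\overline\rho$ with its diameter on $\{\re(w)=1/2\}$, and so would
contain points with $|w|<1$. Hence $L(C_j)$ lies on one of the curves
$\{x+i\vartheta_l(x):x>0\}$. For $j=1$ we have $l=1$ by \eqref{eq:Lcusp}. Passing
from $C_j$ to $C_{j+1}$ through $T_0$, we make a counterclockwise half-turn around
the simple pole $p_j$, and $\im L$ decreases by $\pi$. So $l=j$ for all $j$.

For $j\le M$ the function $\re L$ tends to $+\infty$ at both ends of $C_j$, and so
\[
L(C_j)=\{x+i\vartheta_j(x):x\ge x_j\},\qquad x_j\coloneq\min_{C_j}\log|s_k|>0 .
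\]
The arc $C_{M+1}$ is mapped onto $\{x+i\vartheta_{M+1}(x):x>0\}$.

Thus the image of $T'\cap\partial T_0$ divides the right half-plane into three
regions: $\Omega$, one above it, and one below it. As $L$ is proper, the number of
preimages is constant on each of them. To find it we consider the points
$x+i(\alpha_j-\pi/2)$ for fixed $j\in\Z$ and large $x$. Their preimages lie close
to $p_0,\dots,p_M$. Near $p_l$ there is exactly one preimage if $j=l$, and none
otherwise. For $l\ge1$ this holds because $p_l$ is a simple pole, and for $l=0$ it
follows from \eqref{eq:Lcusp} and Rouch\'e's theorem.

So $L$ attains each value in $\Omega$ once and omits the other two regions. Since
$L$ is open, it also omits the outer boundary of $\Omega$ on $\inte(T_0)$. Suppose
that $L(\tau)=L(\tau')$ with $\tau\in\inte(T_0)$ and $\tau'\in C_j$, $j\le M$. Then
a neighborhood of $\tau$ and a half-neighborhood of $\tau'$ would have overlapping
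images, and some values in $\Omega$ would be attained twice. Hence the slits are
omitted as well, and $L$ maps $\inte(T_0)$ conformally onto $\Omega$.

To prove \eqref{eq:angle}, let $v(\tau)\coloneq\im L(\tau)-(k+1)\arg\tau$. This
function is bounded and harmonic on $\inte(T_0)$, and it vanishes on
$A\setminus\{\infty\}$. For $\tau\in C_j$ put
$\phi\coloneq(k+1)(\pi/2-\arg\tau)$. By (E2) we have
$(j-1)\pi\le\phi\le(j+1)\pi$. For $j=M+1$ we use here that
$\phi\le(k+1)\pi/6\le(M+3/2)\pi$. Since $|\im L-\alpha_j|\le\pi/6$ on $C_j$, we
obtain
\[
|v|=|(\im L-\alpha_j)+(\phi-j\pi)|\le7\pi/6\quad\text{on }C_j.
\]
No estimate on $B$ is needed. Indeed, $v$ is the imaginary part of
$L-(k+1)\log\tau$, whose real part vanishes on $B$. By Schwarz reflection, the
formula $v(1/\overline\tau)=v(\tau)$ extends $v$ harmonically across $\inte(B)$.
The extension is bounded on the union of $T_0$ and its mirror image in $B$. Its
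boundary values have modulus at most $7\pi/6$ except at finitely many points. The
maximum principle now gives \eqref{eq:angle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ek}]
(i) Let $n$ be the number of zeros of $E_k$ in $\inte(B)$, and let $a$ and $b$ be
its orders at $\rho$ and $i$. By (E1) and the valence formula, $k=12n+4a+6b$ with
$a\le2$ and $b\le1$. Put $a'\coloneq\min\{a,1\}$. In each $V\in\mathcal V$ there
are $3n+a'$ distinct interior zeros, $b$ zeros on each open side, and none at the
vertices. There are $a-a'$ trivial critical points in $V$, and they are interior.

If $\infty\notin V$, then Corollary~\ref{cor:crit} counts all zeros except those on
the top side. The total number of critical points is therefore
\[
(3n+a'+2b)+(a-a')=k/4+b/2=\lceil k/4\rceil .
\]
They are distinct by (E3).

If $\infty\in V$, we may assume by periodicity that $V=V_0$. There are no critical
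points on the vertical sides, since the non-constant Fourier coefficients of $E_k$
all have the same sign. There are none on the third side, since $s_k$ is finite
there and the zeros on it are simple. In Proposition~\ref{prop:vert} we have
$\epsilon=1$, and the zeros on the three sides have weights $1/2$, $1/2$, $1$. So
the total is smaller by one than before.

(ii) By equivariance, $\varphi(\tau)$ is a non-trivial critical point if and only
if $s_k(\tau)=\lambda$. As $\lambda\notin G$, all solutions in $T_0$ are interior.
They are the solutions of $L(\tau)=\log|\lambda|+i\pi m$ with $m\in\Z$ and
$(-1)^m\lambda<0$. This point lies in $\Omega$ precisely if $k/2-M\le m\le k/2$.
The claim now follows from Theorem~\ref{thm:comb}.
\end{proof}

\section{Remarks}\label{sec:rem}

1.~Section~\ref{sec:map} only uses admissibility, and so it also covers the
function
\[
s_2^+=\tau-\frac{6i}{\pi(E_2+E_4^{1/2})}
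\]
that Bonk attaches to $E_2$. It is given by \eqref{eq:sf} with $k=6$ and
$f=E_4^{3/2}-E_6$. Let $U_0$ be the hyperbolic triangle with vertices
$\infty,0,\rho$. The transformation formulas, derivatives, and $q$-expansions in
\cite[Sections~3, 4, 8]{Bo25} show that $s_2^+$ is admissible on $U_0$, that it is
locally injective away from the vertices, and that $Z(s_2^+)=\{\infty\}$. The proof
of Lemma~\ref{lem:noslit} then shows that $s_2^+$ maps $U_0$ conformally onto the
closure of $\{0\le\re(w)\le1/2\}\setminus\overline{U_0}$. This is
\cite[Theorem~1.7]{Bo25}.

\smallskip
2.~Formula \eqref{eq:val} extends to meromorphic modular forms of positive weight
for $\Ga$ with real coefficients. One adds the number of distinct poles $z\in P$
such that $w\notin H_e$ for all sides $e$ through $z$. Indeed, in the proof of
Proposition~\ref{prop:val} an interior pole of $f$ is one more simple pole of $h$.
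The cut at a boundary pole is positive. It creates a new negative component
precisely when all sides through the pole belong to $E$.

\smallskip
3.~We do not obtain closed formulas for the rational function $R$ in
Theorem~\ref{thm:main} or for the numbers $x_j$ in Theorem~\ref{thm:comb}. We also
do not claim that the constant in \eqref{eq:angle} is optimal. For forms that are
not real, Theorem~\ref{thm:seven}~(i) rules out a description of $s_f(T_0)$ by
circular arcs, and we have no exact count of their critical points. The critical
points of quasi-modular forms other than $E_2$ are not treated here.

\end{document}
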